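# Asymptotic enumeration of the $N$-soliton solutions of the Kadomtsev–Petviashvili II equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classes of $N$-soliton solutions of the KPII equation correspond to diagrams of $N$ chords. The numbers $c_{rs}$ of diagrams with $r$ crossings and $s$ nestings are encoded in a continued fraction. We obtain a complete asymptotic expansion of the individual numbers $c_{rs}$, valid throughout the interior of the triangle of possible values of $(r,s)/N^2$. The exponential rate and the prefactor are given by quadratures. A local limit theorem, log-concavity in the interior, and a limit shape follow. We also show that the distribution of crossings alone is log-concave for every $N$.

## 1. Introduction

A generating function stores the answer to a counting problem, but it need not reveal how large that answer is. This note concerns an instance arising from the Kadomtsev–Petviashvili II (KPII) equation
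$$(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 .$$
Chakravarty and Kodama [3], building on [12], described its $N$-soliton solutions by chord diagrams. Two line solitons have an O-, T- or P-type interaction according as their chords form an alignment, a crossing or a nesting. Let $c_{rs}$ count the classes with $r$ T-type and $s$ P-type pairs, and put $F_N(p,q)=\sum c_{rs}q^rp^s$. The main result of [3] is
$$\sum_{N\ge0}F_N(p,q)z^N=\cfrac{1}{1-\cfrac{[1]z}{1-\cfrac{[2]z}{1-\cdots}}},\qquad [h]=\frac{p^h-q^h}{p-q}. \tag{1.1}$$

This fraction also appears in the work of Kasraoui and Zeng [11], and it has been refined by further statistics [19]. Blitvić [2] realized the $F_N(p,q)$ as moments for two-parameter Hermite polynomials, a possibility raised at the end of [3]. She noted that no analogue of the Touchard–Riordan formula is known for $F_N(p,q)$, and described a satisfying characterization of the joint distribution as an open problem.

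The precise asymptotic results that we know of treat one statistic at a time. For crossings alone, Flajolet and Noy [7] proved a Gaussian limit law. Asymptotic counts are available for a fixed number of crossings [7, 15] and for up to order $N\log N$ crossings [1]. The limit $p=1$, $q\to1$ is studied in the double-scaled SYK model [8, 13], and the case $p=0$ in [9]. Lattice paths with weights affine in the height are treated in [14].

For the two statistics together, one can generate a random diagram from $N$ independent intervals and use the general theory of $U$-statistics. This gives a central limit theorem [10], and a large deviation principle whose rate is an infinite-dimensional variational problem [5]. Neither determines an individual coefficient.

The purpose of this note is to determine $c_{rs}$ with relative error smaller than any given power of $1/N$, whenever each of the three interaction types accounts for a positive fraction of the pairs (Theorem 3.1). No closed form for $F_N(p,q)$ is needed. We solve the recurrence behind (1.1) by a WKB expansion, and then extract the coefficient by exponential tilting and Fourier inversion. Both methods are classical. Two additional steps make them work here: a choice of coordinates that removes the singularity at the end of the recurrence, and an exchange argument on lattice paths that controls the Fourier integral away from the saddle point.

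## 2. Background

### 2.1. Chord diagrams and lattice paths

Let $\mathcal M_N$ be the set of the $(2N-1)!!$ partitions of $\{1,\dots,2N\}$ into pairs, called chords. Two chords $[i,j]$ and $[i',j']$ with $i<i'$ form an *alignment* if $j<i'$, a *crossing* if $i'<j<j'$, and a *nesting* if $j'<j$. Thus $c_{rs}=0$ unless $r+s\le\binom N2$.

The *profile* of a diagram is the sequence $h_0,\dots,h_{2N}$, where $h_n$ counts the chords $[i,j]$ with $i\le n<j$. It is a nonnegative path from $0$ to $0$ with up steps $\mathsf U$ and down steps $\mathsf D$.

A down step from height $h$ closes one of $h$ open chords. That chord crosses the younger open chords and is nested in the older ones. Summing over the $h$ choices gives the weight $[h]$. Hence $F_N(p,q)$ is the sum, over all profiles, of the product of these weights. This is the path form of (1.1); see [6, 11].

Let $Z(h,k)$ be the total weight of the nonnegative paths from height $h$ to height $0$ with $k$ up steps. Then $F_N=Z(0,N)$, $Z(0,0)=1$, and otherwise
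$$Z(h,k)=[h]\,Z(h-1,k)+Z(h+1,k-1), \tag{2.1}$$
where terms with a negative argument are omitted.

For $p=1$ there is also the Touchard–Riordan formula [17, 20],
$$(1-q)^NF_N(1,q)=\sum_{n=0}^N(-1)^n\left[\binom{2N}{N-n}-\binom{2N}{N-n-1}\right]q^{n(n+1)/2}. \tag{2.2}$$
It is used only in Section 3.6.

### 2.2. The $N$-soliton solutions of KPII

An $N$-soliton solution has phase parameters $k_1<\dots<k_{2N}$, and the same $N$ asymptotic line solitons as $y\to+\infty$ and as $y\to-\infty$. The line soliton labeled $[i,j]$ has amplitude parameter $k_j-k_i$ and direction parameter $k_i+k_j$. The smaller index $i$ is called a pivot.

Two solutions are equivalent if they have the same labels. The labels form an element of $\mathcal M_N$, and this gives a bijection between classes and diagrams [3, 12]. We use nothing else about the equation, and the letters $x,y,t,u$ are reassigned from here on.

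## 3. $N$-soliton solutions with prescribed interactions

### 3.1. The asymptotic formula

For $\zeta=(a,b)$, define the entire functions
$$w(x)=\frac{e^{ax}-e^{bx}}{a-b}=x\,g(x),\qquad g(x)=\int_0^1e^{(ua+(1-u)b)x}\,du .$$
For real $\zeta$ we have $w(0)=0$, $w'(0)=1$, $w>0$ on $(0,\infty)$, and
$$w'^2-ww''=e^{(a+b)x}>0 . \tag{3.1}$$
Write $w_*=\sup_{x>0}w(x)\le\infty$. For $0<\nu<2w_*$, let $x_\nu$ be the least positive root of $2w(x)=\nu$, and set
$$Y(\nu)=\int_0^{x_\nu}\frac{dx}{\sqrt{1-2w(x)/\nu}} .$$
Lemma 3.2 will show that $Y$ has an inverse $\nu(y)$, defined for $y>0$. Put
$$\Lambda(\zeta)=\int_0^1\log\frac{\nu(y)}{y}\,dy,\qquad B(\zeta)=e^{-(a+b)/2}\sqrt{\nu'(1)} . \tag{3.2}$$
Finally, let $\Delta=\{\xi\in\mathbb R^2:\xi_1>0,\ \xi_2>0,\ \xi_1+\xi_2<\tfrac12\}$.

**Theorem 3.1.**

*(i) The functions $\Lambda$ and $B$ are real analytic on $\mathbb R^2$, the Hessian $\Lambda''$ is positive definite, and $\nabla\Lambda$ is a diffeomorphism from $\mathbb R^2$ onto $\Delta$.*

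*(ii) For $\xi\in\Delta$, let $\zeta$ solve $\nabla\Lambda(\zeta)=\xi$, and put $I(\xi)=\zeta\cdot\xi-\Lambda(\zeta)$. There are real analytic functions $\gamma_1,\gamma_2,\dots$ on $\Delta$ such that, for every compact $K\subset\Delta$ and every integer $M\ge1$,*
$$c_{rs}=\frac{(2N-1)!!}{2\pi N^3}\,\frac{B(\zeta)\,e^{-NI(\xi)}}{\sqrt{\det\Lambda''(\zeta)}}\left(1+\sum_{j=1}^{M-1}\frac{\gamma_j(\xi)}{N^j}+O(N^{-M})\right) \tag{3.3}$$
*as $N\to\infty$, uniformly for $\xi=(r,s)/N^2\in K$.*

The proof occupies the next three subsections. We put
$$\epsilon=1/N,\qquad q=e^{\epsilon a},\qquad p=e^{\epsilon b},\qquad \mathcal F_N(\zeta)=F_N(p,q).$$
Then $[h]=h\,g(\epsilon h)/g(\epsilon)$. Define $\Psi$ at the lattice points $(x,y)=(\epsilon h,\epsilon k)$ by
$$Z(h,k)=\frac{(h+2k)!}{2^kk!}\,g(\epsilon)^{-h-k}\,\Psi(x,y).$$
With $t=x+2y$, the recurrence (2.1) becomes
$$t\,\Psi(x,y)=w(x)\Psi(x-\epsilon,y)+2y\,\Psi(x+\epsilon,y-\epsilon),\qquad\Psi(0,0)=1, \tag{3.4}$$
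and
$$\mathcal F_N(\zeta)=(2N-1)!!\;g(\epsilon)^{-N}\,\Psi(0,1). \tag{3.5}$$

### 3.2. Characteristic curves

In this subsection $\zeta$ is real. Let $Q$ be the closed quadrant $x,y\ge0$. We call a real function of $(x,y,\zeta)\in Q\times\mathbb R^2$ *analytic* if it extends holomorphically to a complex neighborhood of that set. It is essential that this includes the corner $x=y=0$, where (3.4) degenerates.

For $\kappa\ge0$, let $X(t,\kappa)$ solve
$$X_{tt}=-2\kappa w'(X),\qquad X(0,\kappa)=0,\qquad X_t(0,\kappa)=1 . \tag{3.6}$$
It satisfies the energy identity
$$X_t^2=1-4\kappa w(X). \tag{3.7}$$
Let $\Theta(\kappa)\le\infty$ be the time of its first return to $0$. The solution exists up to that time, since $|X_t|\le1$. We call $(t,\kappa)$ *admissible* if $0<t\le\Theta(\kappa)$.

**Lemma 3.2.**

*(a) The derivative $J=\partial X/\partial\kappa$ is negative at every admissible point.*

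*(b) $Y$ is an increasing diffeomorphism from $(0,2w_*)$ onto $(0,\infty)$.*

*(c) The map $(t,\kappa)\mapsto(x,y)=\bigl(X,\tfrac12(t-X)\bigr)$ is a bijection from the admissible set onto $Q\setminus\{0\}$. The function $\eta=\kappa t^2$, extended by $0$ at the origin, is analytic, and $(t,\eta)$ is an analytic coordinate system on all of $Q$.*

**Proof.** (a) Differentiating (3.6) and (3.7) in $\kappa$ gives
$$J_{tt}=-2w'-2\kappa w''J,\qquad X_tJ_t=-2w-2\kappa w'J, \tag{3.8}$$
where $w$ and its derivatives are evaluated at $X$. Hence, for $0<t<\Theta$,
$$\Bigl(\frac{J_t}{w}\Bigr)_t=2\kappa J\,\frac{w'^2-ww''}{w^2}.$$
Since $J=-t^2+O(t^3)$, both $J$ and $J_t$ are negative for small $t>0$. As long as $J<0$, (3.1) shows that $J_t/w$ does not increase. So $J_t$ stays negative and $J$ keeps decreasing, up to and including $t=\Theta$.

(b) Put $\kappa_0=1/(4w_*)$. If $\kappa\le\kappa_0$, then $X_t$ could vanish only at a maximum point of $w$. Such a point is an equilibrium and cannot be reached. Thus $X_t>0$ for all $t$, and $\Theta=\infty$.

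If $\kappa>\kappa_0$, put $\nu=1/(2\kappa)$. By (3.1), $w$ is strictly log-concave, so $w'(x_\nu)>0$. The motion therefore turns at $x_\nu$ and retraces its path, which gives $\Theta(\kappa)=2Y(\nu)$. At the return, $X_t=-1$. Differentiating $X(\Theta(\kappa),\kappa)=0$ yields
$$J(\Theta(\kappa),\kappa)=\Theta'(\kappa)=-Y'(\nu)/\kappa^2 , \tag{3.9}$$
so $Y'>0$.

As $\kappa\downarrow\kappa_0$, continuous dependence on $\kappa$ gives $\Theta\to\infty$. For large $\kappa$ we have $w'\ge\frac12$ on $[0,x_\nu]$, so $X_{tt}\le-\kappa$ and $\Theta\le2/\kappa$. This proves (b).

(c) For fixed $t>0$, the admissible $\kappa$ form the interval $[0,\Theta^{-1}(t)]$. On it, $X$ decreases strictly from $t$ to $0$. This proves bijectivity.

The function $\Xi(u)=X(tu,\kappa)$, $0\le u\le1$, solves
$$\Xi''=-2\eta\,w'(\Xi),\qquad\Xi(0)=0,\qquad\Xi'(0)=t .$$
So $x=\Xi(1)$ is analytic in $(t,\eta,\zeta)$, also at $t=\eta=0$. Its derivative $x_\eta$ equals $J/t^2<0$ for $t>0$, and equals $-1$ at the origin. By the implicit function theorem, it remains only to show that $\eta(x,y,\zeta)$ is continuous.

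The bound $\Theta\le2/\kappa$ for large $\kappa$ gives $\eta\le\max(Ct^2,2t)$, locally uniformly in $\zeta$. This settles the origin. Elsewhere $\eta$ is locally bounded, and it is the unique nonnegative value for which $\Xi\ge0$ on $[0,1]$ and $\Xi(1)=x$. These conditions pass to limits, so $\eta$ is continuous. ∎

From now on, $\partial_t$ is taken at fixed $\kappa$. Put $\sigma=\frac12(1-X_t)$. Then
$$\partial_t=(1-2\sigma)\partial_x+\sigma\partial_y,\qquad\sigma(1-\sigma)=\kappa w(x),\qquad\partial_t\sigma=\kappa w'(x). \tag{3.10}$$
The functions
$$R_1=\int_0^1w'(\Xi(u))\,du,\qquad R_2=2\int_0^1(1-u)\,w'(\Xi(u))\,du$$
are analytic and equal $1$ at the origin. Integrating (3.6) once and twice gives
$$\sigma=\kappa tR_1,\qquad 2y=\kappa t^2R_2 . \tag{3.11}$$

Both $R_1$ and $R_2$ are positive on $Q$. For $\eta>0$ this follows from (3.11), because $X_t<1$ along the admissible part of the curve. For $\eta=0$ they equal $g(t)$ and $2\int_0^1u\,g(tu)\,du$. From (3.10) and (3.11), with continuity at $\kappa=0$, we obtain
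$$\frac{w(x)}{R_1}=t(1-\sigma),\qquad\frac{2yR_1}{R_2}=t\sigma . \tag{3.12}$$

**Lemma 3.3.** *There is an analytic function $V_0$, vanishing at the origin, with $\partial_xV_0=\log R_1$ and $\partial_yV_0=\log R_2$. Moreover $V_0(0,1)=\Lambda(\zeta)$.*

**Proof.** In the interior of $Q$, (3.11) gives
$$\log R_1\,dx+\log R_2\,dy=\log\sigma\,dx-\log\kappa\,d(x+y)-\log t\,dt+\log(2y)\,dy .$$
By (3.8) and (3.10),
$$d\sigma\wedge dx=\bigl(-\tfrac12X_tJ_t-\kappa w'J\bigr)\,d\kappa\wedge dt=w\,d\kappa\wedge dt,\qquad d\kappa\wedge d(x+y)=(1-\sigma)\,d\kappa\wedge dt .$$
Since $w/\sigma=(1-\sigma)/\kappa$, the form is closed. Integrating it along rays from the origin defines $V_0$.

On $x=0$ we have $t=2y=\Theta(\kappa)$. Hence $\kappa=1/(2\nu(y))$ and $R_2=\nu(y)/y$, which gives the value of $V_0(0,1)$. ∎

### 3.3. Expansion of the generating polynomial

We approximate $\Psi$ by $\Psi_m=\exp\bigl(\sum_{j=0}^m\epsilon^{j-1}V_j\bigr)$, with analytic $V_j$. Set
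$$G_-=g(x)\frac{\Psi_m(x-\epsilon,y)}{\Psi_m(x,y)},\qquad G_+=\frac{\Psi_m(x+\epsilon,y-\epsilon)}{\Psi_m(x,y)},\qquad E_m=xG_-+2yG_+-t .$$
These functions are holomorphic in $\epsilon$ near $0$, and $E_m$ measures the failure of $\Psi_m$ to satisfy (3.4).

**Lemma 3.4.** *There are analytic functions $V_1,V_2,\dots$, vanishing at the origin, such that $E_m$ is divisible by $\epsilon^{m+1}$ for every $m\ge0$. Moreover $e^{2V_1(0,y)}=\nu'(y)$.*

**Proof.** At $\epsilon=0$ we have $G_-=g/R_1$ and $G_+=R_1/R_2$. So $E_0$ vanishes there, by (3.12).

Suppose $E_{m-1}=\epsilon^mf_m+O(\epsilon^{m+1})$. The function $f_m$ is analytic. It vanishes at the origin, because of the factors $x$ and $y$ in $E_{m-1}$. By (3.12), adding the term $\epsilon^{m-1}V_m$ changes $E_{m-1}$ by
$$\epsilon^mt\bigl[-(1-\sigma)\partial_x+\sigma(\partial_x-\partial_y)\bigr]V_m+O(\epsilon^{m+1})=-\epsilon^m\,t\,\partial_tV_m+O(\epsilon^{m+1}).$$
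We therefore need $t\,\partial_tV_m=f_m$. In the coordinates $(t,\eta)$, this is solved by
$$V_m(t,\eta)=\int_0^1f_m(ut,u^2\eta)\,\frac{du}{u}.$$
The integrand is jointly analytic up to $u=0$, so $V_m$ is analytic. This completes the induction.

For $m=1$, Taylor's formula gives
$$f_1=\tfrac t2\bigl[(1-\sigma)\partial_x^2V_0+\sigma(\partial_x-\partial_y)^2V_0\bigr].$$
In the interior of $Q$, (3.12) reads $\partial_xV_0=\log\frac{w}{t(1-\sigma)}$ and $(\partial_x-\partial_y)V_0=\log\frac{t\sigma}{2y}$. Hence
$$2\,\partial_tV_1=(1-\sigma)\frac{w'}{w}+\frac\sigma y-\frac1t-(\sigma_y-2\sigma_x).$$
By (3.10), the first two terms are $\partial_t\log\sigma$ and $\partial_t\log y$. The vector field $\partial_y-2\partial_x$ preserves $t$ and equals $-(2/J)\partial_\kappa$, so $\sigma_y-2\sigma_x=J_t/J$.

Thus $e^{2V_1}$ is a constant multiple of $\sigma y/(t|J|)$ along each curve of fixed $\kappa$. In fact
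$$e^{2V_1}=\frac{2\sigma y}{\kappa^2\,t\,|J|}=\frac{R_1R_2}{|x_\eta|},$$
because the last expression tends to $1$ at the origin. On $x=0$ we have $\sigma=1$ and $t=2y$, and (3.9) gives $e^{2V_1}=1/Y'(\nu)=\nu'(y)$. ∎

We next bound the error. Slightly complex parameters are allowed, as they are needed for Fourier inversion.

**Proposition 3.5.** *Let $\mathcal K\subset\mathbb R^2$ be a closed disc, and let $L,M\ge1$ be integers. If $m$ is large enough, then $\Psi=\Psi_m\,(1+O(N^{-M}))$, uniformly over the lattice points of $Q$ with $x+y\le1$ and over*
$$\operatorname{Re}\zeta\in\mathcal K,\qquad|\operatorname{Im}\zeta|\le L\sqrt{(\log N)/N}.$$
*Consequently there are real analytic functions $B_j$ on $\mathbb R^2$ such that, in this range,*
$$\mathcal F_N(\zeta)=(2N-1)!!\;B(\zeta)\,e^{N\Lambda(\zeta)}\Bigl(1+\sum_{j=1}^{M-1}B_j(\zeta)N^{-j}+O(N^{-M})\Bigr). \tag{3.13}$$

**Proof.** Fix $m\ge1$, and put $\theta=\operatorname{Im}\zeta$. For $t>0$, let $\alpha_-=xG_-/t$ and $\alpha_+=2yG_+/t$. By (3.4), the ratio $v=\Psi/\Psi_m$ satisfies
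$$v(x,y)=\alpha_-\,v(x-\epsilon,y)+\alpha_+\,v(x+\epsilon,y-\epsilon),\qquad v(0,0)=1 .$$
Each of $G_\pm$ differs from its Taylor polynomial of degree $m$ in $\epsilon$ by $O(\epsilon^{m+1})$, uniformly by compactness. Since $x+2y=t$, Lemma 3.4 gives
$$\alpha_-+\alpha_+=1+O(\epsilon^{m+1}),$$
uniformly even near the origin.

The functions $\log G_\pm$ are holomorphic in $\zeta$ and real for real $\zeta$. Their $\zeta$-gradients differ by $O(\epsilon)$ from those of $\log(g/R_1)$ and $\log(R_1/R_2)$. So for $N$ large, depending on $m$, we have $|\arg G_\pm|\le C_0|\theta|$, where $C_0$ *does not depend on* $m$. Therefore
$$|\alpha_-|+|\alpha_+|\le\frac{\operatorname{Re}(\alpha_-+\alpha_+)}{\cos(C_0|\theta|)}\le e^{C_0^2|\theta|^2+1/N}.$$

Let $d_n$ be the maximum of $|v-1|$ over the lattice points with $t=n\epsilon$ and $x+y\le1$. Then $d_0=0$ and
$$d_n\le e^{C_0^2|\theta|^2+1/N}\,d_{n-1}+O(N^{-m-1}).$$
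Since $n\le2N$, this gives $d_n=O(N^{2C_0^2L^2-m})$. It suffices to take $m\ge M+2C_0^2L^2$.

Finally, $g(\epsilon)^{-1/\epsilon}$ is holomorphic at $\epsilon=0$, with value $e^{-(a+b)/2}$. So (3.13) follows from (3.5) and Lemmas 3.3 and 3.4. ∎

For real $\zeta\in\mathcal K$, give each diagram with $r$ crossings and $s$ nestings the probability $q^rp^s/F_N(p,q)$. Write $\Pr$ and $\mathbb E$ for this law. The pair $(h,k)$, consisting of the current height and the number of remaining up steps, is then a Markov chain starting at $(0,N)$. It steps down with probability $[h]Z(h-1,k)/Z(h,k)$. By Proposition 3.5 and (3.12), this probability equals
$$\frac xt\,\frac{g(x)}{R_1}\bigl(1+O(N^{-1})\bigr)=(1-\sigma)\bigl(1+O(N^{-1})\bigr). \tag{3.14}$$
In particular, it lies between two positive constant multiples of $x/t$.

### 3.4. Extraction of the coefficients

Below, $c$ denotes positive constants depending only on $\mathcal K$.

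**Lemma 3.6.** *For large $N$, all $\zeta\in\mathcal K$ and all $\theta\in[-\pi N,\pi N]^2$,*
$$\frac{|\mathcal F_N(\zeta+i\theta)|}{\mathcal F_N(\zeta)}\le e^{-cN\min(1,|\theta|^2)}+e^{-cN}.$$

**Proof.** Write $[h]_\theta$ for the weight $[h]$ at the parameter $\zeta+i\theta$. Then $|[h]_\theta|\le[h]$.

*Step 1: the path rises quickly.* Let $H=\lfloor\delta N\rfloor$. By (3.14), we can fix $\delta>0$ so small that each of the first $7H$ steps is down with conditional probability at most $1/8$. At heights at least $H$, this probability is also at least $c$.

Let $\mathcal G$ be the event that height $3H$ is reached within $6H$ steps. It can fail only if more than a quarter of these steps are down. Chernoff's bound gives $\Pr(\mathcal G^c)\le e^{-cN}$.

*Step 2: exchanging pieces.* For a path that reaches height $3H$, and for $H\le j<3H$, let $\omega_j$ be the piece between its first visits to $j$ and to $j+1$. Fix a bijection $h\mapsto h'$ from the integers of $[H,2H)$ to those of $[2H,3H)$. Call $h$ *active* if $\{\omega_h,\omega_{h'}\}=\{\mathsf U,\mathsf{DUU}\}$.

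Exchanging these two pieces preserves the length of the path, all its other pieces, and the set of active indices. In the weight, it trades a factor $[h]$ for $[h']$, or conversely. The exchanges for different $h$ commute. Summing over their orbits gives
$$\frac{|\mathcal F_N(\zeta+i\theta)|}{\mathcal F_N(\zeta)}\le\Pr(\mathcal G^c)+\mathbb E\Bigl[\mathbf 1_{\mathcal G}\prod_{h\text{ active}}(1-\beta_{hh'})\Bigr],\qquad 1-\beta_{hj}=\frac{|[h]_\theta+[j]_\theta|}{[h]+[j]} . \tag{3.15}$$

*Step 3: many indices are active.* Prescribe the word $\mathsf U$ at the levels $H\le j<2H$, and the word $\mathsf{DUU}$ at the levels $2H\le j<3H$. Set $\chi_j=0$ if the first visit to $j$ occurs within $6H$ steps and is not followed by the prescribed word. Otherwise set $\chi_j=1$.

The variables $\chi_H,\dots,\chi_{j-1}$ are known at the first visit to $j$. So Step 1 gives
$$\Pr(\chi_j=1\mid\chi_H,\dots,\chi_{j-1})\ge c_1>0 .$$
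The $\chi_j$ therefore dominate independent Bernoulli variables of mean $c_1$. On $\mathcal G$, the index $h$ is active whenever $\chi_h=\chi_{h'}=1$. Hence the expectation in (3.15) is at most
$$\mathbb E\prod_h(1-\chi_h\chi_{h'}\beta_{hh'})\le\prod_h(1-c_1^2\beta_{hh'})\le\exp\Bigl(-c_1^2\sum_h\beta_{hh'}\Bigr).$$

*Step 4: choice of the bijection.* Put $\phi=\theta/N$. The sum $[h]+[j]$ consists of the monomials $q^{n_1}p^{n_2}$ with $n_1+n_2+1\in\{h,j\}$. Each lies between two positive constants. Thus $1-\beta_{hj}=|\sum_n\mu_ne^{i\phi\cdot n}|$ for probabilities $\mu_n\ge c/N$, and
$$2\beta_{hj}\ge1-(1-\beta_{hj})^2=\sum_{n,n'}\mu_n\mu_{n'}\bigl(1-\cos(\phi\cdot(n-n'))\bigr).$$

Let $\ell=\lfloor H/2\rfloor$, $S=(H,0)+\{0,\dots,\ell-1\}^2$ and $S'=S+(H,0)$. Then $n_1+n_2+1$ lies in $[H,2H)$ on $S$, and in $[2H,3H)$ on $S'$. By averaging over all bijections, we find one for which
$$\sum_h\beta_{hh'}\ge\frac1H\sum_{h=H}^{2H-1}\sum_{j=2H}^{3H-1}\beta_{hj}\ge\frac c{N^3}\sum_{n\in S,\,n'\in S'}\bigl(1-\cos(\phi\cdot(n-n'))\bigr)\ge cN\bigl(1-D(\phi_1)^2D(\phi_2)^2\bigr),$$
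where $D(u)=\sin(\ell u/2)/(\ell\sin(u/2))$. For $|u|\le\pi$ and $\ell\ge2$ we have $1-D(u)^2\ge c\min(1,\ell^2u^2)$. So $\sum_h\beta_{hh'}\ge cN\min(1,|\theta|^2)$, and the lemma follows. ∎

**Proof of Theorem 3.1.** (i) Analyticity follows from Lemmas 3.3 and 3.4. Take $\theta=v/\sqrt N$ in Lemma 3.6, with $v\in\mathbb R^2$ fixed, and let $N\to\infty$. By (3.13),
$$e^{-v\cdot\Lambda''v/2}\le e^{-c|v|^2}.$$
So $\Lambda''$ is positive definite, and $\nabla\Lambda$ is a diffeomorphism onto an open set.

Let $\mu(\zeta)=\frac12\max(0,a,b)$ be the support function of $\Delta$. Since $r+s\le N^2/2$, we have $\mathcal F_N\le(2N-1)!!\,e^{N\mu}$, and hence $\Lambda\le\mu$. By convexity, the image of $\nabla\Lambda$ lies in the closure of $\Delta$. Being open, it lies in $\Delta$.

For a lower bound on $\Lambda$, put $n=\lceil1+|a|+|b|\rceil$ and let $N$ be a multiple of $n$. There are two cases.

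- Suppose $\max(a,b)\ge0$. Keeping the $\lceil h/n\rceil$ largest monomials shows that $[h]\ge\frac h{en}e^{2\mu(h-1)/N}$ for $h\le N$. We use the path $\mathsf U^N\mathsf D^N$.
- Suppose $a,b<0$. Then $[h]\ge h/e$ for $h\le N/n$. We use the path $(\mathsf U^{N/n}\mathsf D^{N/n})^n$ and the inequality $((N/n)!)^n\ge N!/n^N$.

In both cases $\mathcal F_N\ge N!\,(en)^{-N}e^{(N-1)\mu}$. Since $(2N-1)!!\le2^NN!$, we obtain $\Lambda\ge\mu-\log(2en)$.

Now let $\xi\in\Delta$. Then $\mu(\zeta)-\xi\cdot\zeta\ge\operatorname{dist}(\xi,\partial\Delta)\,|\zeta|$. So $\Lambda(\zeta)-\xi\cdot\zeta$ tends to infinity with $|\zeta|$. It attains a minimum, and there $\nabla\Lambda=\xi$.

(ii) As $\xi$ ranges over $K$, the point $\zeta$ stays in some disc $\mathcal K$. Cauchy's formula gives
$$c_{rs}=\frac{e^{-N\zeta\cdot\xi}}{(2\pi N)^2}\int_{[-\pi N,\pi N]^2}\mathcal F_N(\zeta+i\theta)\,e^{-iN\theta\cdot\xi}\,d\theta .$$
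By Lemma 3.6, the region $|\theta|>L\sqrt{(\log N)/N}$ contributes $O(N^{2-cL^2})\,\mathcal F_N(\zeta)$ to the integral. For $L$ large, this is $O(N^{-M-1})\,\mathcal F_N(\zeta)$.

In the remaining region, use (3.13) and put $\theta=v/\sqrt N$. The linear term in the exponent cancels, because $\nabla\Lambda(\zeta)=\xi$. By Taylor's formula, the integrand equals
$$(2N-1)!!\;B(\zeta)e^{N\Lambda(\zeta)}\,e^{-v\cdot\Lambda''v/2}\Bigl(1+\sum_{j=1}^{2M-1}N^{-j/2}\,\Pi_j(v)+O\bigl(N^{-M}(1+|v|)^{6M}\bigr)\Bigr).$$
Here $\Pi_j$ is a polynomial with the parity of $j$, whose coefficients are analytic in $\zeta$.

For $L$ large, extending the Gaussian integrals to $\mathbb R^2$ causes a relative error $O(N^{-M})$. The odd terms integrate to zero. Since $d\theta=dv/N$ and $\int e^{-v\cdot\Lambda''v/2}dv=2\pi/\sqrt{\det\Lambda''}$, we obtain (3.3), with $\gamma_j$ the Gaussian average of $\Pi_{2j}$. ∎

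### 3.5. Consequences for the $N$-soliton classes

The function $Y$ has a simple Taylor series. By Lagrange inversion,
$$\frac{dx}{dw}=\sum_{n\ge1}w^{n-1}\operatorname*{Res}_{x=0}w(x)^{-n}=\sum_{n\ge1}\frac{(-w)^{n-1}}{(n-1)!}\prod_{j=1}^{n-1}\bigl(ja+(n-j)b\bigr).$$
The residue is computed by substituting $z=e^{(a-b)x}-1$, and by continuity when $a=b$. A beta integral then gives, for small $\nu$,
$$Y(\nu)=\sum_{n\ge1}\frac{(-1)^{n-1}\nu^n}{(2n-1)!!}\prod_{j=1}^{n-1}\bigl(ja+(n-j)b\bigr). \tag{3.16}$$

**Example 3.7.** Let $b=2a$, so that $p=q^2$. Then (3.16) sums to $Y=\frac1{2a}\log(1+2a\nu)$, and (3.2) gives
$$\Lambda=\int_0^1\log\frac{e^{2ay}-1}{2ay}\,dy,\qquad B=e^{-a/2}.$$
In this case there is a product formula $F_N(q^2,q)=\prod_{n=1}^N\frac{1-q^{2n-1}}{1-q}$; see [18]. The midpoint rule applied to its logarithm gives the same $\Lambda$ and $B$, which is an independent check of (3.13).

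Inverting (3.16) to third order gives
$$\Lambda(\zeta)=\frac{a+b}6+\frac{a^2+b^2}{90}+O(|\zeta|^3).$$
Hence $I(\xi)=\frac{45}2|\xi-\xi_0|^2+O(|\xi-\xi_0|^3)$ near $\xi_0=(\frac16,\frac16)$. Since $B(0)=1$, Theorem 3.1 yields the following local limit theorem.

**Corollary 3.8.** *If $r=N^2/6+uN^{3/2}$ and $s=N^2/6+vN^{3/2}$, with $u,v=o(N^{1/6})$, then*
$$\frac{c_{rs}}{(2N-1)!!}\sim\frac{45}{2\pi N^3}\,e^{-45(u^2+v^2)/2}.$$

In particular, the numbers of T-type and P-type pairs in a random class are asymptotically independent. The next consequence uses the higher terms of (3.3).

**Corollary 3.9.** *Let $K\subset\Delta$ be compact. For large $N$, we have $c_{\mathbf n}^2>c_{\mathbf n-\mathbf d}\,c_{\mathbf n+\mathbf d}$ for all $\mathbf n,\mathbf d\in\mathbb Z^2$ with $\mathbf d\ne0$ and $(\mathbf n\pm\mathbf d)/N^2\in K$.*

**Proof.** We may assume that $K$ is convex. With $M=4$, (3.3) gives $\log c_{\mathbf n}=\Phi_N(\mathbf n/N^2)+O(N^{-4})$, where $\Phi_N$ is smooth and $\Phi_N''=-N(\Lambda'')^{-1}+O(1)$. The second difference of $\log c_{\mathbf n}$ with step $\mathbf d$ is therefore at most $-c|\mathbf d|^2N^{-3}+O(N^{-4})$, which is negative for large $N$. ∎

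This property fails on the boundary. For every $N\ge3$, the numbers $c_{r0}$ with $r=\binom N2,\binom N2-1,\binom N2-2$ are $1,1,2$, since they count the profiles of the three largest areas.

We can also locate the pivots of a typical class with given interaction numbers. The number of pivots in $\{1,\dots,n\}$ is $(n+h_n)/2$, so it suffices to describe the profile.

**Corollary 3.10.** *Let $K\subset\Delta$ be compact and let $\delta>0$. For $\xi=(r,s)/N^2\in K$, take $\zeta$ as in Theorem 3.1 and put $\kappa_*=1/(2\nu(1))$. Then all but a fraction $O(e^{-cN})$ of the $c_{rs}$ classes satisfy*
$$\max_{0\le n\le2N}\bigl|h_n/N-X(n/N,\kappa_*)\bigr|\le\delta ,$$
*where $c=c(K,\delta)>0$.*

**Proof.** Follow the function $\kappa(x,y)=\eta/t^2$ along the Markov chain of Section 3.3. After $n$ steps, $t=2-n/N$. The initial value of $\kappa$ is $\kappa_*$.

While $t\ge\delta$, the function $\kappa$ is smooth, so its increments are $O(N^{-1})$. By (3.10), it is annihilated by $(1-2\sigma)\partial_x+\sigma\partial_y$. So (3.14) shows that the conditional means of the increments are $O(N^{-2})$. By Azuma's inequality, $\kappa$ stays within any fixed distance of $\kappa_*$ during this time, except with probability $O(e^{-cN})$.

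Now $h_n/N=X(t,\kappa)$, and $J$ is bounded on the admissible points with $t\le2$. Also $X(t,\kappa_*)=X(2-t,\kappa_*)$, because $\Theta(\kappa_*)=2$. This gives the stated bound for $t\ge\delta$. For $t<\delta$, both quantities lie in $[0,\delta]$.

Finally, by (3.3) and (3.13), the event of having exactly $r$ crossings and $s$ nestings has probability of order $N^{-3}$. Conditioning on it gives the uniform law on the $c_{rs}$ classes, and preserves the exponential bound. ∎

### 3.6. The special case $p=1$

When only the T-type pairs are recorded, log-concavity holds with no restriction on $N$ or $r$. We have not seen this stated before. The proof counts sign changes, much as in the classical treatment of B-splines [4].

**Proposition 3.11.** *For every $N$, the coefficients $c_r=\sum_sc_{rs}$ of $F_N(1,q)$ satisfy $c_r^2\ge c_{r-1}c_{r+1}$. In particular, they are unimodal.*

**Proof.** The path $\mathsf U^N\mathsf D^N$ shows that $c_r>0$ for $0\le r\le\binom N2$. We use the lemma underlying Descartes' rule of signs [16, Part V, Ch. 1]: multiplying a nonzero real polynomial by $1-q$ increases the number of sign changes of its coefficients by at least one.

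Multiply (2.2) by $1-\rho q$, where $\rho>0$. The $n$th summand produces a term of sign $(-1)^n$ in degree $n(n+1)/2$, and a term of sign $(-1)^{n+1}$ in the next degree. The latter has the same sign as the following summand, and does not exceed it in degree. So the product has exactly $N+1$ sign changes. By the lemma, $(1-\rho q)F_N(1,q)$ has at most one.

Suppose $c_r^2<c_{r-1}c_{r+1}$, and choose $\rho$ strictly between $c_r/c_{r-1}$ and $c_{r+1}/c_r$. Then the coefficients of $(1-\rho q)F_N(1,q)$ in degrees $0$, $r$ and $r+1$ have signs $+,-,+$. This is a contradiction. ∎

## 4. Conclusion

We have passed from the continued fraction (1.1) to the numbers that it encodes. When all three interaction types occur in positive proportion, the number of $N$-soliton classes is given to all orders by (3.3). The single equation (3.6) determines the exponential rate, the prefactor, and the typical positions of the pivots. Proposition 3.5 also gives the moments of the two-parameter Hermite polynomials of [2] to all orders, when $\log p$ and $\log q$ are $O(1/N)$.

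The expansion is not claimed to be uniform as $(r,s)/N^2$ approaches the boundary of $\Delta$. It would be interesting to describe those boundary regimes, and to carry the method over to line-soliton solutions whose asymptotic solitons differ as $y\to\pm\infty$.

## References

1. H. Acan and B. Pittel, "Formation of a giant component in the intersection graph of a random chord diagram," arXiv:1406.2867.
2. N. Blitvić, "The $(q,t)$-Gaussian process," *J. Funct. Anal.* **263** (2012); arXiv:1111.6565.
3. S. Chakravarty and Y. Kodama, "A generating function for the $N$-soliton solutions of the Kadomtsev-Petviashvili II equation," arXiv:0802.0524.
4. H. B. Curry and I. J. Schoenberg, "On Pólya frequency functions IV," *J. Analyse Math.* **17** (1966).
5. P. Eichelsbacher and U. Schmock, "Large deviations of $U$-empirical measures in strong topologies and applications," *Ann. Inst. H. Poincaré Probab. Statist.* **38** (2002).
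6. P. Flajolet, "Combinatorial aspects of continued fractions," *Discrete Math.* **32** (1980).
7. P. Flajolet and M. Noy, "Analytic combinatorics of chord diagrams," in *Formal Power Series and Algebraic Combinatorics*, Springer (2000).
8. A. Goel, V. Narovlansky and H. Verlinde, "Semiclassical geometry in double-scaled SYK," arXiv:2301.05732.
9. N. Haug and T. Prellberg, "Uniform asymptotics of area-weighted Dyck paths," arXiv:1412.5108.
10. W. Hoeffding, "A class of statistics with asymptotically normal distribution," *Ann. Math. Statist.* **19** (1948).
11. A. Kasraoui and J. Zeng, "Distribution of crossings, nestings and alignments of two edges in matchings and partitions," *Electron. J. Combin.* **13** (2006); arXiv:math/0601081.
12. Y. Kodama, "Young diagrams and $N$-soliton solutions of the KP equation," *J. Phys. A* **37**, 11169 (2004).
13. K. Okuyama and K. Suzuki, "Correlators of double scaled SYK at one-loop," arXiv:2303.07552.
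14. A. Omelchenko, "Balanced affine Motzkin paths: Pearson geometry and global endpoint asymptotics," arXiv:2601.17634.
15. V. Pilaud and J. Rué, "Analytic combinatorics of chord and hyperchord diagrams with $k$ crossings," arXiv:1307.6440.
16. G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer (1976).
17. J. Riordan, "The distribution of crossings of chords joining pairs of $2n$ points on a circle," *Math. Comp.* **29** (1975).
18. R. Simion and D. Stanton, "Octabasic Laguerre polynomials and permutation statistics," *J. Comput. Appl. Math.* **68** (1996).
19. A. D. Sokal and J. Zeng, "Some multivariate master polynomials for permutations, set partitions, and perfect matchings, and their continued fractions," *Adv. Appl. Math.* **138** (2022).
20. J. Touchard, "Sur un problème de configurations et sur les fractions continues," *Canad. J. Math.* **4** (1952).
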